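\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\setlist[enumerate]{label=(\arabic*),nosep,leftmargin=*}
\newcommand{\Paragraph}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Sets}{\mathcal{S}}

\title{Tight Approximation Thresholds for\\ Seed Selection in the Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
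The \emph{Moran process} describes how mutants compete with residents in a population arranged on a network. \emph{Seed selection} asks for the $k$ nodes, out of $n$, from which the mutants are most likely to take over. Petsinis, Pavlogiannis, Tkadlec and Karras proved that the problem is strongly inapproximable when fitness varies arbitrarily across nodes. For \emph{mutant-biased} networks they proved exact \NP-hardness and a greedy guarantee of $1-1/e$. They asked whether this ratio can be improved, and whether the problem is hard in the Standard process, where all mutants have the same fitness $\rho$.

We answer both questions by determining the approximation thresholds. On weighted directed networks, strong inapproximability persists under mutant bias: the best polynomial-time ratio is $k/n$. In the Standard process with $\rho>1$, it is $1-1/\rho$ for one seed and $1-1/\rho^2$ for every fixed $k\geq2$. On undirected mutant-biased networks, the ratio $1-1/e$ is optimal. Finally, for the Standard process on undirected networks and every fixed $\rho>1$, the problem is \NP-hard but has a randomized polynomial-time approximation scheme.
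\end{abstract}

\section{Introduction}

Whether a mutation, an opinion or a product spreads through a population often depends on where it first appears. Choosing the starting points is therefore a basic optimization problem for network diffusion. It is known as influence maximization in cascade models~\cite{KKT}, and it has also been studied in the biased Voter model~\cite{DKPT}.

In evolutionary dynamics, the reference model is the \emph{Moran process}~\cite{Moran,LHN}. Agents place copies of themselves on neighboring nodes, and fitter agents do so more often. The \emph{fixation probability} is the chance that the mutants eventually hold every node. In the \emph{Standard} process, residents have fitness $1$ and mutants have fitness $\rho$. The \emph{Positional} process~\cite{BKPRT} grants the advantage only at some nodes, and the \emph{Heterogeneous} process~\cite{PPTK} lets both fitnesses depend on the node.

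Petsinis, Pavlogiannis, Tkadlec and Karras~\cite{PPTK} initiated the study of seed selection in these models. Their Theorem~1 says that it is \NP-hard to tell whether the optimum is close to $0$ or close to $1$. The reduction makes mutants very unfit at some nodes. For \emph{mutant-biased} graphs, where mutants are nowhere less fit than residents, their Theorem~2 gives hardness of exact optimization, and their Theorem~3 shows that greedy selection achieves the ratio $1-1/e$. Greedy needs estimates of fixation probabilities, which they supply for undirected graphs. They leave open whether the Standard process is hard, and whether better ratios are possible under mutant bias. We know of no later work that settles either question.

In this work we find the approximation threshold for both classes, on general graphs and on undirected graphs (Table~\ref{tab}).

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
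\toprule
 & Weighted directed graphs & Undirected graphs\\
\midrule
Mutant-biased & $k/n$ & $1-1/e$\\
Standard, fixed $\rho>1$ & $1-\rho^{-\min\{k,2\}}$ & $1$ (exact solution is \NP-hard)\\
\bottomrule
\end{tabular}
\caption{Approximation thresholds of seed selection. On the left, $k$ is any fixed budget. On the right, $k$ is part of the input, fitnesses are polynomially related, and the algorithms are randomized. The algorithm for $1-1/e$ is from~\cite{PPTK}; the other bounds are proved here.}
\label{tab}
\end{table}

\Paragraph{Contributions}
\begin{enumerate}
\item We show that one linear system yields a seed set with fixation probability at least $k/n$ under mutant bias, and at least $1-\rho^{-\min\{k,2\}}$ if the mutant advantage is at least $\rho$ everywhere (Theorem~\ref{thm:alg}).
\item We prove that both ratios are optimal (Theorems~\ref{thm:biased} and~\ref{thm:standard}, Corollary~\ref{cor:search}). Thus the strong inapproximability of~\cite{PPTK} already holds on mutant-biased graphs, and Greedy has no polynomial-time implementation on directed graphs unless $\mathbf P=\NP$. Strong inapproximability also holds in the Standard process for every fixed fitness below $1$ (Theorem~\ref{thm:deleterious}).
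\item On undirected graphs, we prove that improving on $1-1/e$ is \NP-hard under mutant bias (Theorem~\ref{thm:undirected}), and that exact optimization is \NP-hard in the Standard process (Theorem~\ref{thm:exact}).
\item We show that in the Standard process with $\rho>1$, \emph{every} undirected graph has $k$ seeds that fixate with probability $1-O(k^{-c})$, where $c=c(\rho)>0$ (Theorem~\ref{thm:few}). This gives an approximation scheme (Corollary~\ref{cor:ptas}).
\end{enumerate}
Two of the proofs are given in the Appendix.

\Paragraph{Technical Challenges}
\begin{enumerate}
\item For undirected graphs, the one-seed bound $1-1/\rho$ follows from a lemma of Giakkoupis~\cite[Lemma~6]{Gia}. We extend that lemma to directed graphs using reproductive values~\cite{Mac}. For two seeds, we turn the product martingale of complete bipartite graphs~\cite{HV,MGP} into a supermartingale on every graph.
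\item Submodularity rules out a strong gap that comes only from the difficulty of choosing the seeds. Our directed reduction starts from Set Cover, as in~\cite{PPTK}, but the process itself searches for the cover. The reduction uses self-loops and weights with polynomially many bits.
\item A few nodes of low degree can dominate the usual potential $\sum_v1/d(v)$ of~\cite{DGMRSS}. Goldberg, Lapinskas and Richerby~\cite{GLR} deal with such nodes by discounting their weight. We follow this idea, but choose the weights by two extremal problems, so that many nodes end up with the largest possible weight.
\end{enumerate}

\section{Preliminaries}

In this section we recall the model of~\cite{PPTK} and the facts that we use about it.

\Paragraph{Fitness graphs}
Let $G=(V,E,w)$ be a strongly connected directed graph on $n\geq2$ nodes, where each $w(u,\cdot)$ is a probability distribution. Self-loops are allowed. A \emph{fitness graph} $\G$ adds a mutant fitness $m(u)>0$ and a resident fitness $r(u)>0$ at each node. All input numbers are rationals written in binary. We call $\G$ \emph{$\rho$-biased} if $m(u)\geq\rho\,r(u)$ for all $u$, and \emph{mutant-biased} if it is $1$-biased. The Standard process with fitness $\rho$ has $r\equiv1$ and $m\equiv\rho$. An \emph{undirected} graph is a connected simple graph with $w(u,v)=1/d(u)$ on its edges, where $d$ denotes the degree.

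\Paragraph{The process}
A \emph{configuration} is the set $X\subseteq V$ of mutant nodes. In each step a node $u$ is drawn with probability proportional to its current fitness, and passes its type to a node drawn from $w(u,\cdot)$. We work in continuous time, which leaves the sequence of distinct configurations unchanged in law. Thus $u$ \emph{fires} on $v$ at rate
\[
a(u,v)=r(u)w(u,v)\ \text{ if $u$ is resident},\qquad b(u,v)=m(u)w(u,v)\ \text{ if $u$ is mutant}.
\]
On undirected graphs we write these rates as $a_u=r(u)/d(u)$ and $b_u=m(u)/d(u)$. We denote the generator by $\Gen$. For a function $F$ on configurations and a stopping time $\tau$ of finite mean,
\begin{equation}\label{eq:dynkin}
\E F(X_\tau)=F(X_0)+\E\int_0^\tau\Gen F(X_s)\,ds.
\end{equation}

\Paragraph{Fixation probability}
Let $\fp(S)$ be the probability of reaching $V$ from $S$, so that $\Gen\fp=0$. By~\cite[Section~5]{PPTK}, $\fp$ is monotone and submodular on mutant-biased graphs. In particular,
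\begin{equation}\label{eq:sub}
0\leq\fp(X\cup\{v\})-\fp(X)\leq\fp(\{v\}).
\end{equation}
If $\G$ is also undirected and $\max m/\min r=n^{O(1)}$, then $\fp(S)$ has a fully polynomial randomized approximation scheme (FPRAS)~\cite[Corollary~1]{PPTK}.

\Paragraph{The seed-selection problem}
For a budget $k\leq n$, let $\opt_k=\max_{|S|\leq k}\fp(S)$. An algorithm has \emph{ratio} $\alpha$ if it returns a set $S$ with $|S|\leq k$ and $\fp(S)\geq\alpha\opt_k$.

\section{Bounding the Fixation Probability}

Let $\pi$ be the stationary distribution of the Markov chain on $V$ that moves from $v$ to $u$ at rate $a(u,v)$. The number $\pi_v>0$ is the \emph{reproductive value} of $v$~\cite{Mac}, and $\pi$ is found by solving a linear system. Number the nodes so that $\pi_1\geq\dots\geq\pi_n$. By stationarity, the flow across every cut is balanced:
\begin{equation}\label{eq:flow}
J(X):=\sum_{u\in X,\,v\notin X}a(u,v)\pi_v=\sum_{u\notin X,\,v\in X}a(u,v)\pi_v.
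\end{equation}

\begin{lemma}\label{lem:product}
Let $\G$ be $\rho$-biased, and let the numbers $x_v\geq1$ satisfy
\begin{equation}\label{eq:pair}
\frac{x_u-1}{\pi_u}\leq\frac{\rho}{x_v}\cdot\frac{x_v-1}{\pi_v}\qquad\text{for all }u\neq v.
\end{equation}
Then $1-\fp(S)\leq\prod_{v\in S}1/x_v$ for every $S\subseteq V$.
\end{lemma}
\begin{proof}
Let $\Psi(X)=\prod_{v\in X}1/x_v$. For $\emptyset\neq X\neq V$, \eqref{eq:flow} gives
\begin{align*}
\frac{\Gen\Psi(X)}{\Psi(X)}&=\sum_{u\notin X,\,v\in X}a(u,v)(x_v-1)-\sum_{u\in X,\,v\notin X}b(u,v)\frac{x_v-1}{x_v}\\
&\leq J(X)\left(\max_{v\in X}\frac{x_v-1}{\pi_v}-\min_{v\notin X}\frac{\rho(x_v-1)}{x_v\pi_v}\right)\leq0.
\end{align*}
Apply \eqref{eq:dynkin} at absorption, and note that $\Psi(\emptyset)=1$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\G$ is $\rho$-biased with $\rho>1$, then $1-\fp(S)\leq\rho^{-\pi(S)/\pi_1}$ for every $S\subseteq V$.
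\end{lemma}
\begin{proof}
Take $x_v=1+(\rho-1)\pi_v/\pi_1$. Then $x_v\leq\rho$, so \eqref{eq:pair} holds. By convexity, $x_v\geq\rho^{\pi_v/\pi_1}$.
\end{proof}

On undirected graphs $\pi_v$ is proportional to $a_v$, and for the Standard process Lemma~\ref{lem:one} is then due to Giakkoupis~\cite{Gia}. The lemma gains almost nothing from a second seed when $\pi_2\ll\pi_1$. We do better by using the fact that \eqref{eq:pair} only concerns distinct nodes.

\begin{theorem}\label{thm:alg}
Let $S_k=\{1,\dots,k\}$. If $\G$ is mutant-biased, then $\fp(S_k)\geq k/n$. If $\G$ is $\rho$-biased with $\rho>1$, then $\fp(S_k)\geq1-\rho^{-\min\{k,2\}}$. In particular, these ratios are achievable in deterministic polynomial time.
\end{theorem}
\begin{proof}
Under mutant bias, \eqref{eq:flow} gives $\Gen\pi(X)\geq0$. Hence $\fp(S_k)\geq\pi(S_k)\geq k/n$.

For $k=1$ the second claim is Lemma~\ref{lem:one}. For $k\geq2$, let
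\[
A=\frac{\rho^2-1}{\pi_1+\rho\pi_2}\ \geq\ A'=\frac{\rho^2-1}{\rho\pi_1+\pi_2},\qquad x_1=1+A\pi_1,\qquad x_v=1+A'\pi_v\quad(v\geq2).
\]
Then $x_1=\rho A/A'$ and $x_2=\rho A'/A$. If $v=1$, both sides of \eqref{eq:pair} equal $A'$. If $v\geq2$, the right side is at least $\rho A'/x_2=A$, and the left side is at most $A$. Lemma~\ref{lem:product} gives $1-\fp(S_k)\leq1/(x_1x_2)=\rho^{-2}$.
\end{proof}

\section{Hardness of Optimization}\label{sec:hard}

We now prove that Theorem~\ref{thm:alg} is optimal. In this section $r\equiv1$, and we describe a graph by its resident rates $a(u,v)$. Any strongly connected system of rates can be realized: divide all rates by a large common constant, and put the unused weight of each node on its self-loop.

\Paragraph{Stars}
The star $B=B(N,\beta,\mu)$ has a center $o$ and $N$ leaves. The rate from $o$ to each leaf is $1$, the rate back is $\beta\leq1$, and $m\equiv\mu$. If $\beta=1$, the number of mutants performs a random walk with up-to-down ratio $\mu$. Hence
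\begin{equation}\label{eq:star}
\fp_B(S)=\frac{|S|}{N+1}\quad(\mu=1),\qquad \fp_B(S)=\frac{1-\mu^{-|S|}}{1-\mu^{-N-1}}\quad(\mu\neq1).
\end{equation}
For $\mu=\rho>1$ and general $\beta$, the numbers $x=\frac{\rho(\rho+\beta)}{1+\rho\beta}$ and $y=\frac{\rho(1+\rho\beta)}{\rho+\beta}$ exceed $1$ and satisfy
\begin{equation}\label{eq:xy}
\beta(x-1)=\rho(1-1/y),\qquad y-1=\rho\beta(1-1/x).
\end{equation}
So $x^{-|X\cap\{o\}|}y^{-|X\setminus\{o\}|}$ is a martingale, as in~\cite{HV,MGP}. Take $\beta=N^{-1/2}$ and let $N\to\infty$ through squares. Then $x\to\rho^2$, $y\to1$ and $y^N\to\infty$. For fixed $k$ we obtain
\begin{equation}\label{eq:star2}
\opt_k(B)\leq\frac{1-x^{-1}y^{-k}}{1-x^{-1}y^{-N}}\longrightarrow1-\rho^{-2}.
\end{equation}

A Set Cover instance $(\Univ,\Sets,\kappa)$ asks whether $\kappa$ members of $\Sets$ cover $\Univ$. We assume that the sets are nonempty, that their union is $\Univ$, and that $1\leq\kappa\leq|\Sets|$. Our reduction attaches to a star some nodes whose quality as seeds is decided by such instances.

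\begin{lemma}\label{lem:main}
Fix a rational $\rho>1$. Given a star $B$ with $\mu\in\{1,\rho\}$, a number $\delta\in(0,1)$ and Set Cover instances $I_1,\dots,I_M$, we can extend $B$ in polynomial time by nodes of mutant fitness $\rho$, among them $v_1,\dots,v_M$, so that the following hold. Call $v_j$ \emph{good} if $I_j$ is a no-instance.
\begin{enumerate}
\item If $v_j$ is good, then $\fp(\{v_j\})\geq1-\delta$.
\item If $S$ contains no good node, then $\fp(S)\leq\fp_B(S\cap B)+\delta$.
\end{enumerate}
If $\beta=\mu=1$, the number of new nodes is polynomial in the size of the instances and $\log(N/\delta)$.
\end{lemma}

We first derive the hardness results, and then prove the lemma.

\begin{theorem}\label{thm:biased}
Fix $k\geq1$ and $\varepsilon\in(0,1/2)$. On mutant-biased fitness graphs, it is \NP-hard to distinguish $\opt_k\geq1-\varepsilon$ from $\opt_k\leq(1+\varepsilon)k/n$. This holds even in the Positional process with $r\equiv1$ and $m(u)\in\{1,2\}$.
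\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:main} with $M=1$, $\rho=2$, $\beta=\mu=1$ and $\delta=N^{-2}$. If $N$ is a sufficiently large polynomial in the instance size, then $n=(1+o(1))N$. By \eqref{eq:star}, the bound in Item~(2) is at most $(1+o(1))k/n$.
\end{proof}

\begin{theorem}\label{thm:standard}
Fix $k\geq1$, a rational $\rho>1$ and a sufficiently small $\varepsilon>0$. In the Standard process with fitness $\rho$, it is \NP-hard to distinguish $\opt_k\geq1-\varepsilon$ from $\opt_k\leq1-\rho^{-\min\{k,2\}}+\varepsilon$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:main} with $M=1$, $\mu=\rho$, $\delta\leq\varepsilon/2$ and a large constant $N$. Use $\beta=1$ and \eqref{eq:star} if $k=1$. Use $\beta=N^{-1/2}$ and \eqref{eq:star2} if $k\geq2$.
\end{proof}

An algorithm might find a good seed set without knowing its value. We exclude this with the pruning argument for membership-comparable sets~\cite{BKS,Ogi}.

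\begin{corollary}\label{cor:search}
Fix $k\geq1$, a rational $\rho>1$ and $\varepsilon>0$. Unless $\mathbf P=\NP$, no polynomial-time algorithm has ratio $(1+\varepsilon)k/n$ on mutant-biased graphs, or ratio $1-\rho^{-\min\{k,2\}}+\varepsilon$ in the Standard process with fitness $\rho$.
\end{corollary}
\begin{proof}
Use the two constructions above with $M=k+1$ and errors much smaller than $\varepsilon$. If there is a good node, such an algorithm must return a set containing one.

Given Boolean formulas $\psi_1,\dots,\psi_{k+1}$, let $I_j$ be a yes-instance exactly when $\bigvee_{l\neq j}\psi_l$ is satisfiable. The returned set misses some $v_i$. Then $\psi_i$ is not the only satisfiable formula, since otherwise $v_i$ would be the only good node. So $\psi_i$ can be discarded without changing the satisfiability of the disjunction. To decide SAT, keep a list of formulas, substitute both values for one variable at a time, and prune the list to length at most $k$ after each round.
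\end{proof}

\Paragraph{Filters}
Call the fitter type \emph{strong} and the other type \emph{weak}. We use the graphical representation of Harris~\cite{Har}. An edge of rate $a$ carries two independent Poisson processes. \emph{Ordinary arrows} have rate $a$ and copy the type of the tail to the head. \emph{Extra arrows} have rate $(\rho-1)a$ and do so only if the tail is strong.

Consider an instance $I=(\Univ,\Sets,\kappa)$ with $|\Univ|+|\Sets|\leq\ell$, and integers $t\geq2$ and $L\geq1$. The \emph{filter} of $I$ has two inputs $p$ and $q$, a node for each set $s$, a node for each element $u$, and a path $g_0,\dots,g_L$. Its output is $z=g_L$. With $\gamma=2^{-L-2}$, the edges are as follows.
\[
\begin{array}{c|ccccc}
\text{edge}& p\to s& q\to s& s\to u\ \ (u\in s)& u\to g_0& g_{i-1}\to g_i\\ \hline
\text{rate}&\gamma&\gamma/t^2&\gamma&1&2^{-i}
\end{array}
\]
Freeze the types of the inputs. The filter is \emph{reset} when its other nodes have received ordinary arrows one after another in a topological order. From then on its state does not depend on its initial state. A reset takes expected time at most $(\ell+1)/\gamma$, and so the filter has a unique stationary law.

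When $p$ is strong and $q$ is weak, each set is weak with probability at most $t^{-2}$. The path is unlikely to pass the weak type unless it sees that type on every element. Hence the output reveals the size of the smallest cover.

\begin{lemma}\label{lem:filter}
There is a constant $C=C(\rho)\geq1$ such that, for a suitable $L=O(\ell^2\log t)$, the following hold under the stationary law.
\begin{enumerate}
\item If $p$ and $q$ have the same type, so does the whole filter.
\item If $p$ is weak and $q$ is strong, then $z$ is strong with probability at least $1/(2t^2)$.
\item If $p$ is strong and $q$ is weak, then $z$ is weak with probability at least $2^{-C\ell^2}t^{-2\kappa}$ for a yes-instance, and at most $2t^{-2\kappa-2}$ for a no-instance.
\end{enumerate}
The same holds if the edges leaving $q$ carry no extra arrows.
\end{lemma}

The proof is in the Appendix.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
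Let $\ell$ bound $|\Univ|+|\Sets|$ in all the instances. For each $j$, add a node $v_j$ and the filter of $I_j$, with inputs $p=v_j$ and $q=o$ and output $z_j$. Add two \emph{slow} edges: $v_j\to o$ of rate $\sigma$, and $z_j\to v_j$ of rate $\sigma t^{2\kappa_j+1}$. The resulting graph is strongly connected. We choose $t$ first and $\sigma$ afterwards.

In the isolated star, each change of configuration is caused by $o$ with probability at least $1/(1+\rho)$. So either type, placed on $o$ alone, takes over $B$ with probability at least $\varphi=(1+\rho)^{-N}$. For the same reason, the expected absorption time is at most $N(1+\rho)^N$ from any configuration. If $\beta=\mu=1$, we take $\varphi=1/(N+1)$ instead.

\emph{An ideal process.} Suppose that, at the start and after every slow arrow, $B$ is absorbed instantly with the probabilities given by $\fp_B$, and each filter is then redrawn from its stationary law. The types of $B,v_1,\dots,v_M$ form a Markov chain. Measure its rates in units of $\sigma$, and let $H=2^{-C\ell^2}t$. By Lemma~\ref{lem:filter}, $B$ and $v_j$ do not affect each other while they agree. While they disagree:
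\begin{itemize}[nosep]
\item $v_j$ converts $B$ at a rate between $\varphi$ and $\rho$;
\item $B$ converts $v_j$ at rate at most $2/t$ if $v_j$ is a good mutant, and at rate at least $H$ otherwise.
\end{itemize}

Start from a single good mutant $v_j$. It converts $B$ before being converted, except with probability at most $2/(t\varphi)$. Then $B$ converts every other $v_l$ before changing type, except with probability at most $M\rho/H$.

Now start from a set $S$ without good nodes. With probability $1-\fp_B(S\cap B)$, the star becomes resident at the start. It then converts every mutant $v_j$ before changing type, except with probability at most $M\rho/H$.

Choose $t$ so that $2/(t\varphi)+M\rho/H\leq\delta/2$. Both assertions then hold for the ideal process with error $\delta/2$. We can take $\log t=O(\ell^2+\log(M/(\varphi\delta)))$, which gives the stated number of nodes. The events just described are decided within expected time $(M+1/\varphi)/\sigma$.

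\emph{The real process.} Between slow arrows, the nodes $v_j$ keep their types and $B$ evolves on its own. From any configuration, $B$ is absorbed and all filters are subsequently reset within expected time
\[
T=N(1+\rho)^N+M(\ell+1)/\gamma.
\]
After that, each filter agrees with a stationary copy that is driven by the same arrows and has the final types as inputs. The slow arrows form an independent Poisson process of rate $\Lambda\sigma$, where $\Lambda=\rho\sum_j(1+t^{2\kappa_j+1})$. The next one therefore arrives too early with probability at most $\Lambda\sigma T$.

Thus we can couple the two processes so that each gap between slow arrows separates them with conditional probability at most $\Lambda\sigma T$. The expected number of relevant gaps, including the last one, is at most $1+\Lambda(M+1/\varphi)$. It suffices to choose $\sigma$ with
\[
\bigl(1+\Lambda(M+1/\varphi)\bigr)\Lambda\sigma T\leq\delta/2.
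\]
Neither $\Lambda$ nor $T$ depends on $\sigma$, and all the numbers have polynomially many bits.
\end{proof}

Reversing the construction handles disadvantageous mutants.

\begin{theorem}\label{thm:deleterious}
Fix $k\geq1$ and $\varepsilon\in(0,1/2)$. In the Standard process with any fixed rational fitness $\mu\in(0,1)$, it is \NP-hard to distinguish $\opt_k\geq1-\varepsilon$ from $\opt_k\leq\varepsilon$.
\end{theorem}
\begin{proof}
Let $\rho=1/\mu$ and speed up time by $\rho$. The residents are now the strong type. Take $B=B(N,1,\mu)$ with $N$ so large that $\opt_k(B)\leq\varepsilon/2$. Add one node $v$, a filter with $p=o$ and $q=v$, and slow edges $o\to v$ and $z\to o$ of rates $\sigma$ and $\sigma t^{2\kappa+1}$.

Suppose that $v$ is mutant and $B$ is resident in the ideal process. Then $B$ converts $v$ at rate $\rho$. The node $v$ converts $B$ at rate at least $H\varphi$ for a yes-instance, and at most $2/t$ for a no-instance. Choose $t$ large and then $\sigma$ small, as above. A yes-instance gives $\fp(\{v\})\geq1-\varepsilon$. A no-instance gives $\fp(S)\leq\fp_B(S\cap B)+\varepsilon/2$ for every $S$.
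\end{proof}

\section{Hardness on Undirected Graphs}

On undirected mutant-biased graphs with polynomially related fitnesses, Greedy and the FPRAS of~\cite{PPTK} achieve the ratio $1-1/e-\varepsilon$ in randomized polynomial time. We prove a matching bound by a reduction from Max Coverage. Feige~\cite{Fei} showed that, for every $\varepsilon>0$, it is \NP-hard to distinguish set systems $(\Univ,\Sets)$ in which $k$ sets cover $\Univ$ from those in which any $k$ sets cover at most $(1-1/e+\varepsilon)|\Univ|$ elements.

Let $\ell=|\Univ|+|\Sets|$, $t=\ell^4$ and $N=t^{14}$. Asymptotic notation refers to $\ell\to\infty$. Our graph consists of the sets, the elements, a group $Q$ of $t^2$ \emph{relays}, and a clique $R$ on $N$ nodes. Join each element to the sets containing it and to all relays. Join each set to $t^3$ nodes of $R$, and each relay to $t^6$ nodes of $R$. Put $r(u)=a_ud(u)$ and $m(u)=b_ud(u)$, where
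\[
(a_u,b_u)=\begin{cases}(1,1)&u\in R,\\ (t,t)&u\in\Univ,\\ (1,t^4)&u\in\Sets\cup Q.\end{cases}
\]
The graph is mutant-biased, and its fitnesses are polynomially bounded integers. A seeded set lives just long enough to convert its elements. Each converted element then sends about $t^5$ mutants into $R$ through the relays, no matter how many seeds cover it. Let $\cov(S)$ count the elements that belong to $S$ or to a set in $S$.

\begin{lemma}\label{lem:cover}
The following hold.
\begin{enumerate}
\item If $S\subseteq\Sets$ covers $\Univ$, then $\fp(S)\geq(1-o(1))|\Univ|\,t^5/N$.
\item If $|S|\leq\ell$, then $\fp(S)\leq(1+o(1))(\cov(S)+o(1))\,t^5/N$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:undirected}
For every $\varepsilon>0$, achieving the ratio $1-1/e+\varepsilon$ is \NP-hard on undirected mutant-biased graphs with polynomially bounded integer fitnesses.
\end{theorem}
\begin{proof}
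Use Feige's theorem with $\varepsilon/2$. If $k$ sets cover $\Univ$, then by Lemma~\ref{lem:cover} the returned seed set has $\cov(S)>(1-1/e+\varepsilon/2)|\Univ|$ for large $\ell$. In the other case this is impossible, since each seeded element can be replaced by a set containing it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}, Item~(1)]
Let $\lambda_u$ equal $1$ on $R$, $t^4$ on $\Sets\cup Q$ and $t^5$ on $\Univ$. For both orientations of every edge $uv$ we have $b_u\lambda_v\geq a_v\lambda_u$. Hence $\Gen\lambda(X)\geq0$ for $\lambda(X)=\sum_{u\in X}\lambda_u$, and so $\fp(X)\geq\lambda(X)/\lambda(V)$. Note that $\lambda(V)=N+O(t^6)$.

Run the process from $S$ for time $t^{-7/2}$. Residents fire on $S\cup\Univ$ at total rate $O(\ell t^3)$, so with probability $1-o(1)$ this never happens. Each element has a seed that fires on it at rate $t^4$. Thus, with probability $1-o(1)-\ell e^{-\sqrt t}$, all elements are mutant at the end, and then $\lambda(X)\geq|\Univ|t^5$.
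\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}, Item~(2)]
Write $u\sim v$ for adjacency. From $\Gen\fp(X)=0$ and \eqref{eq:sub},
\begin{equation}\label{eq:harm}
\sum_{u\in X}\bigl(\fp(X)-\fp(X\setminus\{u\})\bigr)\sum_{v\sim u,\,v\notin X}a_v\ \leq\ \sum_{u\in X}b_u\sum_{v\sim u,\,v\notin X}\fp(\{v\}),
\end{equation}
and all terms are nonnegative. Let $p_R,p_Q,p_{\Univ},p_{\Sets}$ be the largest single-node fixation probabilities in the four parts. Applying \eqref{eq:harm} to one relay and to one element gives
\begin{equation}\label{eq:single}
p_Q\leq t^4p_R+\ell p_{\Univ}/t^2,\qquad p_{\Univ}\leq tp_Q+\ell p_{\Sets}/t.
\end{equation}

Next let $X=Z\cup Y$, where $\emptyset\neq Z\subseteq\Sets$ and $Y\subseteq\Univ$ contains every element covered by $Z$. The right side of \eqref{eq:harm} is at most $|Z|t^7p_R+\ell t(t^2p_Q+\ell p_{\Sets})$. Each node of $Z$ has $t^3$ resident neighbors in $R$. So some node of $Z$ can be removed at a loss of at most
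\[
\xi=t^4p_R+\ell p_Q+\ell^2p_{\Sets}/t^2.
\]
Removing the nodes of $Z$ one by one, we obtain
\begin{equation}\label{eq:peel}
\fp(Z\cup Y)\leq|Y|p_{\Univ}+|Z|\xi.
\end{equation}

In particular $p_{\Sets}\leq\ell p_{\Univ}+\xi$. With the first inequality in \eqref{eq:single}, this gives $p_{\Sets}=O(\ell)(p_{\Univ}+t^4p_R)$. The second one then reads $p_{\Univ}\leq t^5p_R+O(\ell^2/t)(p_{\Univ}+t^4p_R)$. Therefore
\[
p_{\Univ}\leq(1+o(1))t^5p_R,\qquad p_Q=O(t^4)p_R,\qquad p_{\Sets}=O(\ell t^5)p_R,\qquad \xi=O(\ell t^4)p_R.
\]
By \eqref{eq:sub} and \eqref{eq:peel},
\[
\fp(S)\leq\cov(S)p_{\Univ}+\ell(\xi+p_Q+p_R)\leq(1+o(1))(\cov(S)+o(1))t^5p_R.
\]

It remains to show that $p_R\leq(1+o(1))/N$. Let $\Gen_R$ be the generator of the isolated clique. At most $2t^8$ edges leave $R$. For $X\subseteq R$, \eqref{eq:sub} therefore gives
\[
0=\Gen\fp(X)\leq\Gen_R\fp(X)+O(\ell t^{13})p_R.
\]
In the isolated clique, the number $j$ of mutants is a symmetric random walk with jump rate $2j(N-j)$. Started at $1$, it reaches $N$ with probability $1/N$, and it visits each $0<j<N$ on average $2(N-j)/N$ times. Its expected absorption time is thus $\sum_{j<N}1/(Nj)=O(\log N/N)$. Applying \eqref{eq:dynkin} to this process yields
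\[
p_R\leq1/N+O(\ell t^{13}\log N/N)\,p_R=1/N+o(p_R).\qedhere
\]
\end{proof}

Exact optimization is hard even without heterogeneity.

\begin{theorem}\label{thm:exact}
For every fixed rational $\rho>1$, finding an optimal seed set is \NP-hard in the Standard process with fitness $\rho$ on undirected graphs.
\end{theorem}

The proof, in the Appendix, is a perturbation argument in which the first-order term counts the edges leaving the seed set. Durocher et al.~\cite{DKPT} obtain such a term for the Voter model by letting the bias tend to $1$. We keep $\rho$ fixed and perturb a complete bipartite graph instead.

\section{An Approximation Scheme}

We now show that Theorem~\ref{thm:exact} has no constant-gap version unless $\NP\subseteq\mathbf{BPP}$. The reason is that a bounded number of seeds always suffices on undirected graphs. By \eqref{eq:star2}, this fails on weighted graphs.

\begin{theorem}\label{thm:few}
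For every $\rho>1$ there are constants $c_0,C_0>0$ such that every undirected $\rho$-biased fitness graph with $r\equiv1$ satisfies $\opt_k\geq1-C_0k^{-c_0}$ for all $k\leq n$.
\end{theorem}

\begin{corollary}\label{cor:ptas}
Fix $\rho>1$ and $\varepsilon>0$. On undirected graphs with $r\equiv1$ and $\rho\leq m(u)\leq n^{O(1)}$, the ratio $1-\varepsilon$ is achievable in randomized polynomial time. This includes the Standard process.
\end{corollary}
\begin{proof}
Let $k_0=\lceil(2C_0/\varepsilon)^{1/c_0}\rceil$. Some set of size at most $\min\{k,k_0\}$ has value at least $(1-\varepsilon/2)\opt_k$. Estimate all such sets with the FPRAS to relative error $\varepsilon/4$, and return the best one.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:few}, and set
\[
\theta=\sqrt\rho-1,\qquad\eta=\frac{\theta}{4(1+\theta)},\qquad\zeta=\frac{\eta}{32}.
\]
Here $a_v=1/d(v)\leq1$. Writing $a(X)=\sum_{v\in X}a_v$, Lemma~\ref{lem:one} gives
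\begin{equation}\label{eq:gia}
1-\fp(X)\leq\rho^{-a(X)}.
\end{equation}
This is enough when low degrees are common. The next lemma covers the opposite case.

\begin{lemma}\label{lem:few}
Let $D\leq n$ be a positive integer, and suppose that at most $\zeta D$ nodes have degree less than $D$. Then some set $S$ of $\lceil\zeta D\rceil$ nodes satisfies
\[
1-\fp(S)\leq\rho^{-\zeta D/2}+(D+1)^2\rho^{-D/16}+\rho^{-D}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We may assume $k\geq4$. If Lemma~\ref{lem:few} applies to an integer $D\in[\sqrt k,k]$, then $1-\opt_k=O(e^{-c\sqrt k})$ for some $c=c(\rho)>0$. Otherwise, let $S$ consist of the $k$ nodes of smallest degree. Then
\[
a(S)=\sum_{D\geq2}\frac{|\{v\in S:d(v)<D\}|}{D(D-1)}\geq\sum_{\sqrt k\leq D\leq k}\frac{\zeta}{D}\geq\zeta\left(\tfrac12\ln k-1\right),
\]
and \eqref{eq:gia} completes the proof.
\end{proof}

\Paragraph{Discounted potentials}
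Let $c(u,v)=a_ua_v$ for adjacent nodes, and $c(u,v)=0$ otherwise. Write
\[
c(u,Y)=\sum_{v\in Y}c(u,v),\qquad c(u)=c(u,V),\qquad\cut(X)=\sum_{u\in X}c(u,V\setminus X),
\]
and let $\Delta f(u)=\sum_vc(u,v)(f(v)-f(u))$. For a function $f$ with $0\leq f(v)\leq\theta d(v)$, define $\Psi_f(X)=\prod_{v\in X}(1+a_vf(v))^{-1}$. Since $1+a_vf(v)\leq1+\theta$ and $\rho=(1+\theta)^2$,
\begin{align}
\frac{\Gen\Psi_f(X)}{\Psi_f(X)}&\leq\sum_{u\in X,\,v\notin X}c(u,v)\bigl(f(u)-(1+\theta)f(v)\bigr)\label{eq:drift1}\\
&=-\sum_{u\in X}\Bigl((1+\theta)\Delta f(u)+\theta f(u)\,c(u,V\setminus X)\Bigr).\label{eq:drift2}
\end{align}
The equality holds because edges inside $X$ cancel in $\sum_{u\in X}\Delta f(u)$.

Given $U\subseteq V$, call $f$ \emph{admissible} if, for every node $u$,
\begin{equation}\label{eq:adm}
0\leq f(u)\leq\theta d(u)\qquad\text{and}\qquad\Delta f(u)+\eta\,c(u)f(u)\mathbf 1_U(u)\geq0.
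\end{equation}
For admissible $f$, \eqref{eq:drift2} and the choice of $\eta$ show that
\begin{equation}\label{eq:open}
c(u,V\setminus X)\geq c(u)/4\ \text{ for all }u\in U\qquad\Longrightarrow\qquad\Gen\Psi_f(X)\leq0.
\end{equation}
We construct two admissible functions. One shows that a few seeds grow into a large configuration. The other shows that large configurations are likely to fixate.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
\emph{Step 1: choosing $U$.}
Let $W$ be the set of nodes of degree at least $D$. Each node outside $W$ contributes at most $1/D$ to $\cut(W)$, so $\cut(W)\leq\zeta$. Let $T(u)=\sum_{v\sim u}a_v$, so that $c(u)=a_uT(u)$, and let $A=\{u\in W:T(u)\geq1/2\}$. We have
\[
\sum_{u\in W}T(u)\geq\sum_{v\in W}\frac{d(v)-\zeta D}{d(v)}\geq(1-\zeta)^2n\geq\frac{3n}4.
\]
The nodes of $W\setminus A$ contribute at most $n/2$ to the left side. Since $a_u\geq1/n$, it follows that $\sum_{u\in A}c(u)\geq1/4$.

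Among the functions $V\to[0,1]$ that vanish outside $W$, let $h$ minimize
\[
\mathcal E(h)=\sum_{\{u,v\}}c(u,v)(h(u)-h(v))^2-\eta\sum_{u\in A}c(u)\max\{h(u)-\tfrac12,0\}^2.
\]
Put $U=\{u\in A:h(u)>1/2\}$. Then
\[
-\frac\eta4\sum_{u\in U}c(u)\leq\mathcal E(h)\leq\mathcal E(\mathbf 1_W)\leq\zeta-\frac\eta{16}=-\frac\eta{32},
\]
so $\sum_{u\in U}c(u)\geq1/8$. If $h(u)>0$, decreasing $h(u)$ cannot decrease $\mathcal E$. Differentiating gives
\begin{equation}\label{eq:euler}
\Delta h(u)\geq-\eta\,c(u)\bigl(h(u)-\tfrac12\bigr)\mathbf 1_U(u).
\end{equation}
This also holds if $h(u)=0$. Hence $g=\theta Dh$ is admissible.

\emph{Step 2: large configurations.}
Call $X$ \emph{large} if $\sum_{v\in X}a_vh(v)>1/8$. For $u\in U$, \eqref{eq:euler} gives $\sum_vc(u,v)h(v)=c(u)h(u)+\Delta h(u)\geq c(u)/2$. If $X$ is not large, the terms with $v\in X$ contribute at most $a_u/8\leq c(u)/4$. As $h\leq1$, we get $c(u,V\setminus X)\geq c(u)/4$. So \eqref{eq:open} applies to every configuration that is not large. Since $U\neq\emptyset$, this also shows that $V$ is large.

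If $X$ is large, then $Da_vh(v)\in[0,1]$ and convexity give
\begin{equation}\label{eq:large}
\Psi_g(X)\leq\prod_{v\in X}(1+\theta)^{-Da_vh(v)}\leq\rho^{-D/16}.
\end{equation}

\emph{Step 3: choosing the seeds.}
Among the admissible functions $f\geq g$, which form a nonempty compact set, take one that maximizes $\sum_vf(v)$. Let $K=\{u:f(u)=\theta d(u)\}$. For $u\notin K$, the second condition in \eqref{eq:adm} is an equality. Otherwise we could raise $f(u)$ slightly, which can only increase $\Delta f$ at the other nodes. For $u\in K$, the left side of that condition is at most $\sum_vc(u,v)f(v)\leq\theta$. Summing over all nodes and using $\sum_u\Delta f(u)=0$, we obtain
\[
\theta|K|\geq\eta\sum_{u\in U}c(u)f(u)\geq\eta\cdot\frac18\cdot\frac{\theta D}2.
\]
Thus $|K|\geq2\zeta D$. Let $S$ be any $\lceil\zeta D\rceil$ nodes of $K$. By Step~2 and \eqref{eq:dynkin}, the process started at $S$ goes extinct before becoming large with probability at most
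\[
\Psi_f(S)=(1+\theta)^{-|S|}\leq\rho^{-\zeta D/2}.
\]

\emph{Step 4: fixation from a large configuration.}
Start at a large configuration, and stop at the first time $\tau$ at which the process is absorbed or $a(X_\tau)\geq D$. Since $\Gen a(X)\geq(\rho-1)\cut(X)\geq\theta\cut(X)$, \eqref{eq:dynkin} gives
\[
\theta\,\E\int_0^\tau\cut(X_s)\,ds\leq D+1.
\]
Every configuration satisfies $\Gen\Psi_g(X)\leq\rho^{-D/16}\theta D\cut(X)$. For large $X$ this follows from \eqref{eq:drift1} and \eqref{eq:large}, and for all other $X$ from \eqref{eq:open}. Therefore
\[
\Prob[X_\tau=\emptyset]\leq\E\Psi_g(X_\tau)\leq\rho^{-D/16}\bigl(1+D(D+1)\bigr).
\]
If $X_\tau\neq\emptyset$, later extinction has probability at most $\rho^{-D}$ by \eqref{eq:gia}. Adding the three error terms proves the lemma.
\end{proof}

\section{Conclusion}

We determined the approximation threshold of seed selection for mutant-biased graphs and for the Standard process with advantageous mutants. On weighted directed graphs, ranking the nodes by reproductive value is optimal in the worst case. On undirected graphs, Greedy is optimal under mutant bias, while the Standard process is \NP-hard but can be approximated arbitrarily well. Our results leave open the thresholds for unweighted directed graphs and for disadvantageous mutants on undirected graphs. It is also open whether the scheme of Corollary~\ref{cor:ptas} can be made polynomial in $1/\varepsilon$.

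\appendix
\section{Appendix}

We first analyze the filter of Section~\ref{sec:hard}.

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Run the arrows from time $-\infty$, and observe the filter at time $0$. Item~(1) holds after any reset. For Item~(2), follow ordinary arrows backwards from $z$. This lineage ends at $q$ with probability $1/(t^2+1)$. In that case $z$ is strong, because extra arrows never make a node weak. Neither argument uses extra arrows out of $q$, and in Item~(3) those arrows have no effect. From now on, $p$ is strong and $q$ is weak.

\emph{Yes-instances.} Let $\mathcal C$ be a cover of size at most $\kappa$. Split $[-3/\gamma,0]$ into three equal intervals, and consider the following events.
\begin{itemize}[nosep]
\item In the first interval, every set of $\mathcal C$ receives an ordinary arrow from $q$.
\item In the second, every element receives an ordinary arrow from $\mathcal C$.
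\item In the third, $g_0,\dots,g_L$ receive ordinary arrows in this order.
\item In all three, no arrow goes from $p$ to $\mathcal C$, and no arrow leaves $\Sets\setminus\mathcal C$.
\end{itemize}
Together they make $z$ weak at time $0$. They concern disjoint sets of edges, so they are independent. Their probabilities are at least $(2t^2)^{-\kappa}$, $2^{-\ell}$, $1/2$ and $e^{-3\rho\ell^2}$. The third bound is Markov's inequality, as the expected time needed is less than $2^{L+1}=1/(2\gamma)$. The product is at least $2^{-C\ell^2}t^{-2\kappa}$ for a suitable $C$.

\emph{No-instances.} We first study the path alone. Freeze one element $u$ as strong and all other elements as weak. Let $w_i$ be the stationary probability that $g_i$ is weak. The node $g_i$ flips equally often in both directions, so
\[
\Prob[g_{i-1}\text{ weak},\,g_i\text{ strong}]=\rho\,\Prob[g_{i-1}\text{ strong},\,g_i\text{ weak}].
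\]
Hence $w_{i-1}-w_i=(\rho-1)\Prob[g_{i-1}\text{ strong},\,g_i\text{ weak}]$. The last event holds at time $0$ if the following three independent events occur.
\begin{itemize}[nosep]
\item The node $g_i$ is weak at time $-2^{i+1}$. This has probability $w_i$.
\item No arrow enters $g_i$ during $(-2^{i+1},0]$. This has probability $e^{-2\rho}$.
\item The backward ordinary lineage of $g_{i-1}$ from time $0$ reaches $u$ within this interval. The lineage leaves the path after expected time less than $2^i$, at an independent uniform element. So this has probability at least $1/(2\ell)$.
\end{itemize}
Therefore, for a suitable $L=O(\ell^2\log t)$,
\[
w_L\leq\left(1+\frac{(\rho-1)e^{-2\rho}}{2\ell}\right)^{-L}\leq\frac{t^{-2\kappa-2}}{\ell}.
\]

Return to the full filter, and trace $z$ backwards from time $0$ along the path. At an ordinary arrow, move to its tail. At an extra arrow, continue from both its head and its tail. This produces an almost surely finite set $P$ of element--time pairs, determined by the arrows into the path. The output $z$ is weak exactly when all pairs in $P$ are weak. A given element is absent from $P$ with probability $w_L$. So all elements appear in $P$, except with probability at most $t^{-2\kappa-2}$.

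Suppose that they all appear. Choose one pair for each element, and follow the last preceding ordinary arrow into that element. This gives a set--time pair, which must be weak if $z$ is weak. The sets obtained cover $\Univ$, so at least $\kappa+1$ of them are distinct. Keep one pair for each of $\kappa+1$ distinct sets. These choices do not depend on the arrows into the set nodes. The set nodes evolve independently, and each is weak at any given time with probability $1/(1+\rho t^2)\leq t^{-2}$. So the chosen pairs are all weak with probability at most $t^{-2\kappa-2}$. Adding the two bounds proves Item~(3).
\end{proof}

We finish with the Standard process on undirected graphs.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Clique is \NP-hard on regular graphs, by complementing cubic instances of Independent Set~\cite{GJ}. Take a $d_0$-regular instance on $\ell$ nodes with target size $k\leq\ell$, where $\ell$ is large and $d_0\geq1$. Let $H$ consist of $2\ell^9$ disjoint copies of it, so that $H$ has $N=2\ell^{10}$ nodes. Join all nodes of $H$ to an independent set $I$ of $N/2-d_0$ new nodes. Then $a_u=2/N$ on $H$ and $a_u=1/N$ on $I$.

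For a configuration $X$, let $i=|X\cap H|$, $j=|X\cap I|$ and $s=i+j$. Let $h$ be the number of edges of $H$ inside $X$. Take $x$ and $y$ from \eqref{eq:xy} with $\beta=1/2$. They satisfy $x>\rho>y>1$ and $xy=\rho^2$. Put $\Psi(X)=x^{-i}y^{-j}$. By \eqref{eq:xy}, the edges between $H$ and $I$ contribute nothing to $\Gen\Psi$. Exactly $d_0i-2h$ edges of $H$ leave $X$, so
\[
\frac{\Gen\Psi}{\Psi}=\frac{\omega(d_0i-2h)}N,\qquad\text{where }\omega=2(x-1)(1-\rho/x)>0.
\]

We cancel this drift to first order. For numbers $\alpha,\alpha'=O(d_0)$, let
\[
F=\Psi e^{\phi/N},\qquad\phi=\alpha i+\alpha'j-\frac{2\omega}{x}h.
\]
Suppose that $1\leq s\leq\sqrt N$. Each transition changes $\phi$ by $O(d_0)$. Up to a total error of $O(d_0s^2/N)$ in the rates, the transitions are as follows. Here $d_X(u)$ is the number of mutant neighbors of $u$ in $H$.
\[
\begin{array}{l|c|c|c}
\text{transition}&\text{rate}&\text{factor in }\Psi&\text{change in }\phi\\ \hline
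\text{a given }u\in X\cap H\text{ is lost}&1/2&x&-\alpha+2\omega d_X(u)/x\\
I\text{ gains a mutant}&\rho i&1/y&\alpha'\\
I\text{ loses a mutant}&2j&y&-\alpha'\\
H\text{ gains a mutant }u\text{ with }d_X(u)=0&\rho j&1/x&\alpha
\end{array}
\]
The error includes gains at nodes $u\in H$ with $d_X(u)>0$, whose total rate is $O(d_0s^2/N)$. Expand the exponential to first order and use $\sum_{u\in X\cap H}d_X(u)=2h$. The terms in $h$ cancel, leaving
\[
N\frac{\Gen F}{F}=i\left(\omega d_0-\frac{\alpha x}2+\frac{\alpha'\rho}y\right)+j\left(\frac{\alpha\rho}x-2\alpha'y\right)+O\!\left(\frac{d_0^2s^2}N\right).
\]

The two brackets are affine in $(\alpha,\alpha')$, with determinant $xy-\rho^2/(xy)=\rho^2-1\neq0$. Let $(\alpha_0,\alpha_0')$ make both brackets zero. Define $F_+$ and $F_-$ by making both equal to $N^{-1/4}$ and $-N^{-1/4}$, respectively. Their coefficients differ from $\alpha_0,\alpha_0'=O(d_0)$ by $O(N^{-1/4})$. The error term above is $o(sN^{-1/4})$. Hence $\Gen F_+\geq0\geq\Gen F_-$ whenever $1\leq s\leq\sqrt N$.

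Start from a set $S$ with $|S|\leq k$, and stop at extinction or when $s>\sqrt N$. In the second case $F_\pm$ is $e^{-\Omega(\sqrt N)}$, and by Lemma~\ref{lem:one} so is the probability of later extinction. Since $F_\pm(\emptyset)=1$, \eqref{eq:dynkin} gives
\[
F_+(S)-e^{-\Omega(\sqrt N)}\leq1-\fp(S)\leq F_-(S)+e^{-\Omega(\sqrt N)}.
\]
We have $\Psi(S)\geq\rho^{-2\ell}$ and $\ell N^{-1/4}=o(1)$. Thus, uniformly in $S$,
\[
\ln(1-\fp(S))=-i\ln x-j\ln y+\frac{\alpha_0i+\alpha_0'j-2\omega h/x+o(1)}N.
\]
The last fraction is $O(\ell^2/N)=o(1)$. As $x>y>1$, every optimal seed set has $i=k$ and $j=0$. Among such sets it maximizes the integer $h$. It is therefore a $k$-clique of $H$ whenever the original instance has one.
\end{proof}

\end{document}
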